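# A short proof of sharp local well-posedness for radial quasilinear wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Wang proved that the equation $\Box u+g(u)\Delta u=a(u)u_t^2+b(u)|\nabla u|^2$ is locally well-posed for radial data in $H^s(\mathbb R^n)$, $n\ge3$, for $s$ arbitrarily close to the scaling exponent $n/2$. We give a short proof of his full result that is the same in every dimension. It also removes his low-frequency hypothesis in dimension three, gives continuous dependence in $H^s$ itself, and yields his long-time existence theorem.

## 1. Introduction

Let $n\ge3$ and $g,a,b\in C^\infty(\mathbb R)$, with $g(0)=0$ and $\delta_0\le 1+g\le\delta_0^{-1}$ for some $\delta_0>0$ (uniform hyperbolicity). We study

$$-u_{tt}+(1+g(u))\Delta u=a(u)u_t^2+b(u)|\nabla u|^2,\qquad (u,u_t)|_{t=0}=(u_0,u_1).\tag{1}$$

### Known results

The energy method gives local well-posedness in $H^s\times H^{s-1}$ for $s>n/2+1$ [HKM]. After work of Bahouri–Chemin, Tataru and Klainerman–Rodnianski, Smith and Tataru [ST] reached $s>(n+1)/2$ for $3\le n\le5$. For general data this is sharp when $n=3$ [L].

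For radial data in dimension three, Zhou–Lei [ZL] and Hidano–Wang–Yokoyama [HWY] treated small data with $s=2$. Hidano–Jiang–Lee–Wang [HJLW] reached $s>3/2$ for semilinear equations. The best known result for (1) is due to Wang [W], who reached $s>n/2$ for radial data of any size and all $n\ge3$. His 62-page paper contains the only proof known to me.

### Statement

Write $r=|x|$, $\partial=(\partial_t,\nabla)$ and $D=\sqrt{-\Delta}$. Time norms are taken over $[0,T]$. Fix

$$s=\tfrac n2+\mu,\qquad 0<\mu<1,\qquad \theta_0=\max(-1,1-s).$$

*Data* are radial pairs $(u_0,u_1)\in H^s\times H^{s-1}$, and we put $d=(u_1,\nabla u_0)$. A *solution* on $[0,T]$ is a radial $u\in L^\infty H^s$ with $u_t\in L^\infty H^{s-1}$ that satisfies (1) in distributions, in the form

$$u_{tt}=\nabla\cdot\big((1+g(u))\nabla u\big)-a(u)u_t^2-(b+g')(u)|\nabla u|^2.\tag{2}$$

The lifespan $T_*$ is the supremum of the times $T$ for which a solution exists.

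**Theorem 1.**

**(a) Existence.** For each $M>0$ there is $T_0(M)>0$ such that all data with $\|d\|_{H^{s-1}}\le M$ have a solution $u\in CH^s\cap C^1H^{s-1}$ on $[0,T_0]$. Suppose $\theta\in[\theta_0,s-1]$ and $d\in\dot H^\theta$ (the latter is automatic for $\theta\ge0$). Then $\partial u\in C\dot H^\theta$, and for all $T\in(0,T_0]$,

$$\|\partial u\|_{L^\infty\dot H^\theta}+T^{-\mu/2}\big\|r^{-\frac{1-\mu}2}D^\theta\partial u\big\|_{L^2([0,T]\times\mathbb R^n)}\le C\|d\|_{\dot H^\theta},\tag{3}$$

where $C$ depends only on $n,s,\delta_0$.

**(b) Unconditional uniqueness.** Two solutions with the same data coincide.

**(c) Persistence of regularity.** If $(u_0,u_1)\in H^\sigma\times H^{\sigma-1}$ for some $\sigma>s$, then $(u,u_t)\in L^\infty(H^\sigma\times H^{\sigma-1})$ for every $T<T_*$.

**(d) Continuous dependence.** Let $T<T_*$, $\theta\in[-1,0]$ and $\varepsilon>0$. There is $\delta>0$ with the following property. If $d'=(v_1,\nabla v_0)$ comes from data with $\|d-d'\|_{\dot H^\theta\cap\dot H^{s-1}}\le\delta$, then the corresponding solution $v$ exists on $[0,T]$, and
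$$\|\partial(u-v)\|_{L^\infty(\dot H^\theta\cap\dot H^{s-1})}\le\varepsilon .$$

**Theorem 2.** There is $c>0$ such that, if $\|d\|_{H^{s-1}}\le\varepsilon\le c$, then $T_*\ge e^{c/\varepsilon}$ for $n=3$ and $T_*=\infty$ for $n\ge4$.

These statements contain all three theorems in the introduction of [W], numbered here as in the arXiv version.

- His Theorem 1.1 has $n=3$ and $s\le2$, and assumes $u_1\in\dot H^{s_0-1}$ for some $s_0\in[2-s,s-1]$. It follows by taking $\theta\in\{s_0-1\}\cup[0,s-1]$ in (a) and, in his notation, $\theta=\max(s_1-2,s_0-1)$ in (d).
- His Theorem 1.3 is contained in the case $n\ge4$, $\theta\ge0$.
- His Theorem 1.4 follows from Theorem 2 and (c).

### What is new

The mechanism is that of [HWY, W]. Radial symmetry bounds $|\partial u|$ by a locally integrable function of $r$, and a Morawetz estimate absorbs coefficients of that size. Three changes shorten the proof.

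1. We divide the equation by the coefficient of $\Delta$ before applying the multiplier. This coefficient then need not be close to $1$, so no localization or change of coordinates is required.
2. We use the Morawetz estimate only at the energy level, one dyadic frequency at a time. One bound, (11) below, then handles negative, fractional and high regularity together.
3. We treat solutions and their differences as solutions of one linear equation whose coefficients lie in *unweighted* Sobolev spaces. No composition $F(u)$ is ever estimated in a weighted norm.

As a result, we need no Muckenhoupt theory, no weighted fractional chain, Leibniz or Hardy inequalities, and no interpolation of weighted spaces. There are no separate arguments for $n=3$, for odd $n$ and for even $n$.

The conclusions are also stronger. The hypothesis $u_1\in\dot H^{s_0-1}$ is not needed for well-posedness, which answers the question in [W, Remark 1.2]. Continuity in time and in the data holds in $H^s$, and every regularity $\sigma>s$ persists.

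### Standard facts and notation

Besides the Hardy and Sobolev inequalities, we use four classical results. None involves weights or radial symmetry.

**(F1)** If $u_0,u_1\in H^\infty=\bigcap_mH^m$, then (1) has a unique maximal solution in $C^\infty([0,T^\sharp);H^\infty)$. If $T^\sharp<\infty$, some Sobolev norm of $(u,u_t)$ is unbounded on $[0,T^\sharp)$. See [HKM] or [Tay, Ch. 16]. We call these solutions *smooth*. By uniqueness they are radial when the data are.

**(F2)** For smooth $F$, $\sigma\ge0$ and $u\in H^\sigma\cap L^\infty$,
$$\|F(u)-F(0)\|_{\dot H^\sigma}\le C(F,\sigma,\|u\|_\infty)\|u\|_{\dot H^\sigma}.$$
This follows by scaling from the $H^\sigma$ version [Tao, Lemma A.9].

**(F3)** For $\theta>0$ and $2<p,q<\infty$ with $\frac1p+\frac1q=\frac12$, the Kato–Ponce inequality holds [GO]:
$$\|D^\theta(\phi f)\|_2\le C(\theta,p)\big(\|\phi\|_\infty\|D^\theta f\|_2+\|D^\theta\phi\|_p\|f\|_q\big).$$

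**(F4)** For $0\le\sigma<n/2$ we have $\|\phi f\|_{\dot H^{\sigma-1}}\le C(\sigma)\|\phi\|_{\dot H^{n/2-1}}\|f\|_{\dot H^\sigma}$. See [BCD, Corollary 2.55].

A vector field is *radial* if it has the form $f(r)x/r$. A tuple of radial scalars and radial vector fields is also called radial; its length depends only on $r$.

Fix a smooth $0\le\chi\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $k\in\mathbb Z$ put

$$P_{\le k}=\chi(2^{-k}D),\qquad P_{>k}=1-P_{\le k},\qquad P_k=P_{\le k}-P_{\le k-1},\qquad\tilde P_k=\sum_{|i-k|\le2}P_i.$$

These operators preserve radial symmetry. For functions named $f,\psi,w$ we write $f_k=P_kf$, and so on.

Constants in $\lesssim$ depend only on $n,s,\delta_0$ and, where an index $\theta$ occurs, on an upper bound for $|\theta|$. Constants written $C(\cdots)$ may also depend on $g,a,b$.

## 2. Estimates at a single frequency

Put $\beta=(n-1)/2$. Call a weight $\omega(r)>0$ *admissible* if $\omega$ is nonincreasing and $r^\beta\omega$ is nondecreasing. Such a weight satisfies

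$$\omega(r)\le(1+\rho/r)^\beta\,\omega(\rho)\qquad\text{for all }r,\rho>0.\tag{4}$$

Define

$$Y=L^2(\omega\,dx),\qquad Y'=L^2(\omega^{-1}dx),\qquad\gamma_j=2^{jn/2}/\omega(2^{-j}).$$

**Lemma 3.** Let $\omega$ be admissible.

(i) If $K$ is bounded and rapidly decreasing, then convolution with $K^{(j)}=2^{jn}K(2^j\cdot)$ is bounded on $Y$ and on $Y'$, uniformly in $j$. In particular, $P_j$ is bounded on both spaces, and $\|\nabla f_j\|_Y\approx2^j\|f_j\|_Y$.

(ii) For radial $f\in L^2$ we have the pointwise bounds
$$|f_j|\lesssim\gamma_j\,\omega\,\|f_j\|_2,\qquad |f_j|\lesssim\gamma_j\,\omega^{1/2}\|f_j\|_Y.$$

(iii) For radial $\phi,f\in L^2$ of the same type (scalar or vector),
$$\|P_k(\phi\cdot f_j)\|_{Y'}\lesssim\min(\gamma_j,\gamma_k)\|\phi\|_2\|f_j\|_Y.$$

(iv) If $h$ is bounded and radial with $|\nabla h|\le\omega$, then $\|[P_k,h]f\|_{Y'}\lesssim2^{-k}\|f\|_Y$.

*Proof.* (i) By (4), and because $\beta<n$,

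$$(|K^{(j)}|*\omega)(x)\le\omega(x)\int|K(z)|\Big(2+\frac{|z|}{|2^jx-z|}\Big)^\beta dz\le C_K\,\omega(x).$$

The same holds for the reflected kernel. Multiplying $|K^{(j)}*f|^2\le\|K\|_1\,|K^{(j)}|*|f|^2$ by $\omega$ and integrating gives the bound on $Y$. The bound on $Y'$ follows by duality. For the last assertion, use the kernels of $\nabla\tilde P_j$ and $\Delta^{-1}\nabla\tilde P_j$.

(ii) Let $\eta$ be either $1$ or $\omega$; both are admissible. Put $I=\int\eta|f_j|^2$ and $\rho=\max(r,2^{-j})$. We claim that

$$|f_j(x)|^2\lesssim2^j\rho^{1-n}\eta(\rho)^{-1}I.\tag{5}$$

For $r\ge2^{-j}$ we argue as in Strauss's radial lemma [Str]. Integrate $\partial_r|f_j|^2$ from $r$ to $\infty$. Since $r^{n-1}\eta$ is nondecreasing, (i) gives

$$r^{n-1}\eta(r)|f_j(x)|^2\lesssim\int\eta\,|f_j|\,|\nabla f_j|\lesssim2^jI.$$

For $r\le2^{-j}$, write $f_j=\tilde P_jf_j=K^{(j)}*f_j$. By Cauchy–Schwarz and (4),

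$$|f_j(x)|^2\le\frac I{\eta(2^{-j})}\int|K^{(j)}(x-y)|^2(1+2^j|y|)^\beta dy\lesssim\frac{2^{jn}I}{\eta(2^{-j})}.$$

This proves (5). Admissibility gives $2^j\rho^{1-n}\le\gamma_j^2\omega(\rho)^2$, and $\omega^2/\eta$ is nonincreasing. Hence $|f_j|^2\lesssim\gamma_j^2(\omega^2/\eta)I$, which is (ii).

(iii) By (ii), $\|\phi\cdot f_j\|_{Y'}\le\|\phi\|_2\|\omega^{-1/2}f_j\|_\infty\lesssim\gamma_j\|\phi\|_2\|f_j\|_Y$. With (i), this gives the bound with $\gamma_j$.

Since $P_k(\phi\cdot f_j)$ is a radial scalar, its norm can also be computed by testing against radial $\psi\in C_c^\infty$. For such $\psi$, (ii) and (i) give

$$\Big|\int(\phi\cdot f_j)\psi_k\Big|\le\|\phi\|_2\|f_j\|_Y\|\omega^{-1/2}\psi_k\|_\infty\lesssim\gamma_k\|\phi\|_2\|f_j\|_Y\|\psi\|_Y.$$

(iv) Since $h$ is radial and $\omega$ is monotone, $|h(x)-h(y)|\le|x-y|(\omega(x)+\omega(y))$. Let $K(z)$ be $|z|$ times the modulus of the kernel of $P_0$. Then

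$$|[P_k,h]f|\le2^{-k}\Big(\omega\,(K^{(k)}*|f|)+K^{(k)}*(\omega|f|)\Big).$$

Now apply (i) and the identity $\|\omega f\|_{Y'}=\|f\|_Y$. ∎

## 3. The Morawetz estimate

The multiplier below is a smooth version of those in [Mo, Ste, MS]. The passage from balls to weights follows Keel–Smith–Sogge [KSS].

**Lemma 4.** Let $\omega$ be admissible, with
$$\Lambda=\Lambda(T):=\int_0^T\omega(r)\,dr<\infty .$$
Let $h(t,x)$ be radial, with $\delta_0\le h\le\delta_0^{-1}$ and $|\partial h|\le A\omega$. Suppose $A\Lambda$ is sufficiently small in terms of $n,\delta_0$. If $w$ is radial, $w,w_t,w_{tt}\in L^\infty H^m$ for all $m$, and $G=w_{tt}-h\Delta w$, then

$$\|\partial w\|_{L^\infty L^2}+\Lambda^{-1/2}\|\partial w\|_{L^2Y}\lesssim\|\partial w(0)\|_2+\Lambda^{1/2}\|G\|_{L^2Y'}.$$

*Proof.* Put $e=|\partial w|^2+w^2/r^2$ and

$$S=\sup_{t}\int e\,dx+\sup_{R>0}\frac1R\int_0^T\!\!\int_{r<R}e\,dx\,dt.$$

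This is finite, by Hardy's inequality and because $w,\partial w$ are bounded and $n\ge3$. We have $\iint_{r<R}e\le S\min(R,T)$ for all $R\in[0,\infty]$. Each set $\{\omega>\lambda\}$ is a ball, of radius $R_\lambda\in[0,\infty]$. Therefore

$$\iint\omega e\le S\int_0^\infty\min(R_\lambda,T)\,d\lambda=\Lambda S.\tag{6}$$

With $\kappa=1/h$, the equation reads $\kappa w_{tt}-\Delta w=\kappa G$. Multiplying by $w_t$ gives

$$\frac d{dt}\int\tfrac12\big(\kappa w_t^2+w_r^2\big)=\int\big(\kappa Gw_t+\tfrac12\kappa_tw_t^2\big).$$

Next fix $R>0$, put $\rho=(R^2+r^2)^{1/2}$, and multiply by $Zw=(rw_r+\beta w)/\rho$. Since $\nabla\cdot(x/\rho)=2\beta/\rho+R^2/\rho^3$, integration by parts gives

$$\frac d{dt}\int\kappa w_tZw+\int\Big(\frac{R^2}{2\rho^3}\big(\kappa w_t^2+w_r^2\big)-\frac\beta2\Delta(\rho^{-1})\,w^2\Big)=\int\Big((\kappa G+\kappa_tw_t)Zw-\frac r{2\rho}\kappa_rw_t^2\Big).$$

Here $-\Delta(\rho^{-1})=(n-3)\rho^{-3}+3R^2\rho^{-5}$. Hardy's inequality applied to $\rho^{-3/2}w$ gives

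$$\int\rho^{-3}\frac{w^2}{r^2}\lesssim\int\big(\rho^{-3}w_r^2+\rho^{-5}w^2\big).$$

So the second integral on the left of the multiplier identity is $\gtrsim\int R^2\rho^{-3}e\gtrsim R^{-1}\int_{r<R}e$.

Integrate both identities in time. Use $|Zw|\lesssim e^{1/2}$, $|\partial\kappa|\lesssim A\omega$, Hardy's inequality $\int e\lesssim\int|\partial w|^2$, and then (6):

$$S\lesssim\|\partial w(0)\|_2^2+\iint\big(|G|e^{1/2}+A\omega e\big)\le\|\partial w(0)\|_2^2+\|G\|_{L^2Y'}(\Lambda S)^{1/2}+A\Lambda S.$$

For small $A\Lambda$ this gives $S\lesssim\|\partial w(0)\|_2^2+\Lambda\|G\|_{L^2Y'}^2$. Together with (6), this proves the lemma. ∎

## 4. The linear estimate

From now on we use the admissible weight

$$\omega(r)=\begin{cases}r^{\mu/2-1},&r\le1,\\ r^{-\alpha},&r\ge1,\end{cases}\qquad\text{for which}\qquad\gamma_j=\begin{cases}2^{j(s-1-\mu/2)},&j\ge0,\\ 2^{j(n/2-\alpha)},&j\le0.\end{cases}$$

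Here $\alpha\in\{0,\beta\}$. Theorem 1 uses only $\alpha=0$; the choice $\alpha=\beta$ gives Theorem 2.

Put $\lambda_j=\max(1,2^j)$. The sequence $\gamma_j\lambda_j^{1-s}$ decays geometrically as $j\to\pm\infty$, so

$$\sum_j\gamma_j|z_j|\lesssim\|\lambda_j^{s-1}z_j\|_{\ell^2}.\tag{7}$$

Define

$$\|f\|_{\dot X^\theta}=\|f\|_{L^\infty\dot H^\theta}+\Lambda^{-1/2}\Big(\sum_k2^{2k\theta}\|f_k\|_{L^2Y}^2\Big)^{1/2}.$$

Define $X^\theta$ in the same way, with $H^\theta$ and $\lambda_k^{2\theta}$ in place of $\dot H^\theta$ and $2^{2k\theta}$. Then $\|f\|_{X^{s-1}}\approx\|f\|_{\dot X^0}+\|f\|_{\dot X^{s-1}}$. Hardy's inequality gives $\|f\|_Y\lesssim\|f\|_{H^1}$, and hence

$$L^\infty H^{\theta+1}\subset X^\theta,\qquad L^\infty(\dot H^\theta\cap\dot H^{\theta+1})\subset\dot X^\theta.\tag{8}$$

Below, the product of an $H^1$ function and an $H^{-1}$ distribution is defined by duality, as in (2).

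**Proposition 5.** Let $h,B,V$ be radial, with $\delta_0\le h\le\delta_0^{-1}$. Put

$$\Gamma=(\partial h,\,B,\,D^{-1}V),\qquad A=\|\Gamma\|_{L^\infty H^{s-1}}.$$

Let $w$ be radial, with $(w,w_t,w_{tt})\in L^\infty(H^s\times H^{s-1}\times H^{-1})$ and

$$w_{tt}-h\Delta w=B\cdot\partial w+Vw.\tag{9}$$

Suppose $A\Lambda$ is sufficiently small in terms of $n,s,\delta_0$.

(i) If $\alpha=0$, then $\|\partial w\|_{X^{s-2}}\lesssim\|\partial w(0)\|_{H^{s-2}}$.

(ii) If $V=0$ and $\theta\ge0$, then
$$\|\partial w\|_{\dot X^\theta}\lesssim\|\partial w(0)\|_{\dot H^\theta}+\Lambda A\|\partial w\|_{\dot X^\theta}+\Lambda\|\Gamma\|_{L^\infty\dot H^\theta}\|\partial w\|_{X^{s-1}}.$$
When $\alpha=0$, this holds for all $\theta\ge1-s$.

*Proof.* Lemma 3(ii) and (7) give

$$|\Gamma|\lesssim A\omega,\qquad|P_{\le j}V|\lesssim2^jA\omega.\tag{10}$$

In particular, Lemma 4 applies to each $w_k$. Its source term is $G_k:=(\partial_t^2-h\Delta)w_k=\sum_jG_{kj}$, where the sum converges in distributions and

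$$G_{kj}=[P_k,h]\Delta w_j+P_k(B\cdot\partial w_j)+P_k(Vw_j).$$

Fix a time, and put $y_j=\|\partial w_j\|_Y$ and $c_j=\|\tilde P_j\Gamma\|_2$. Note that $\|\Delta w_j\|_Y\lesssim2^jy_j$ and $\|w_j\|_Y\lesssim2^{-j}y_j$.

If $|j-k|\le2$, we may replace $V$ by $P_{\le j+4}V$ in $G_{kj}$. Then (10) and Lemma 3(i),(iv) give $\|G_{kj}\|_{Y'}\lesssim Ay_j$.

If $|j-k|\ge3$, put $l=\max(j,k)$. The Fourier supports show that $P_kw_j=0$ and

$$G_{kj}=P_k\big((\tilde P_lh)\Delta w_j+(\tilde P_lB)\cdot\partial w_j+(\tilde P_lV)w_j\big).$$

Lemma 3(iii) then gives $\|G_{kj}\|_{Y'}\lesssim\gamma_{\min(j,k)}(2^{j-l}+1+2^{l-j})\,c_l\,y_j$, where the term $2^{l-j}$ comes from $V$. Altogether,

$$\|G_k\|_{Y'}\lesssim A\sum_{|j-k|\le2}y_j+\gamma_k\sum_{j>k}c_jy_j+c_k\sum_{j<k}2^{k-j}\gamma_jy_j,\tag{11}$$

and the factor $2^{k-j}$ can be omitted when $V=0$.

Let $m_k=\lambda_k^{s-2}$ in case (i) and $m_k=2^{k\theta}$ in case (ii). We multiply (11) by $m_k$ and take the $\ell^2$ norm in $k$.

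*The first term* contributes $\lesssim A\|my\|_{\ell^2}$.

*For the second term,* put $p_k=2^{k(s-1)}$ if $\alpha=0$, and $p_k=\lambda_k^{s-1}$ if $\alpha=\beta$. In every case $p_km_k$ is nondecreasing and $\gamma_k/p_k\in\ell^2$. Since

$$m_k\gamma_k\sum_{j>k}c_jy_j\le\frac{\gamma_k}{p_k}\sum_j(p_jc_j)(m_jy_j)\lesssim\frac{\gamma_k}{p_k}\,A\|my\|_{\ell^2},$$

this term also contributes $\lesssim A\|my\|_{\ell^2}$.

*The third term* contributes, in case (i), at most

$$\|2^km_kc_k\|_{\ell^2}\,\|2^{-j}\gamma_j/m_j\|_{\ell^2}\,\|my\|_{\ell^2}\lesssim A\|my\|_{\ell^2},$$

because $2^{-j}\gamma_j/m_j$ equals $2^{-j\mu/2}$ for $j\ge0$ and $2^{j(n/2-1)}$ for $j\le0$. In case (ii), by (7), it contributes at most

$$\|mc\|_{\ell^2}\sum_j\gamma_jy_j\lesssim\|\Gamma\|_{\dot H^\theta}\|\lambda_j^{s-1}y_j\|_{\ell^2}.$$

Now apply Lemma 4 to each $w_k$, multiply by $m_k$, sum in $\ell^2$, and insert the $L^2_t$ norms of these bounds. This gives (ii). In case (i) it gives

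$$\|\partial w\|_{X^{s-2}}\lesssim\|\partial w(0)\|_{H^{s-2}}+\Lambda A\|\partial w\|_{X^{s-2}}.$$

The last term is finite by (8), so it can be absorbed. ∎

## 5. Estimates for the nonlinear equation

In this section $u$ and $v$ are solutions on $[0,T]$ with

$$\|\partial u\|_{L^\infty H^{s-1}}\le N,\qquad\|\partial v\|_{L^\infty H^{s-1}}\le N.$$

All constants $C(\cdots)$ are taken nondecreasing in $N$ and $T$.

**Low frequencies.** Since $1<n/2<s$, we have $\|f\|_\infty\lesssim\|\nabla f\|_{H^{s-1}}$ for $f\in H^s$. Also $H^{s-1}\subset L^2\cap L^n$ and $L^{2n/(n+2)}\subset\dot H^{-1}$. Thus (2) and Hölder's inequality give

$$\|\partial_t\partial(u-v)\|_{\dot H^{-1}}\le C(N)\|\partial(u-v)\|_{H^{s-1}}.\tag{12}$$

Taking $v=0$ shows that $\partial u-\partial u(0)$ is Lipschitz in time with values in $\dot H^{-1}$. In particular, the Cauchy data of a solution are defined at every time. Integrating (12) and using $\dot H^{-1}\cap L^2\subset\dot H^\theta$, we obtain for $-1\le\theta\le0$

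$$\|\partial(u-v)\|_{L^\infty\dot H^\theta}\le\|\partial(u-v)(0)\|_{\dot H^\theta}+C(N,T)\|\partial(u-v)\|_{L^\infty H^{s-1}}.\tag{13}$$

**Coefficients.** Fix a smooth function $F$. For $\theta>0$ and $\tau\in\{1-\mu,1\}$, (F2), (F3) and the Sobolev inequality give

$$\|F(u)f\|_{\dot H^\theta}\le C(\theta,N)\big(\|f\|_{\dot H^\theta}+\|u\|_{\dot H^{\theta+\tau}}\|f\|_{\dot H^{n/2-\tau}}\big).$$

The choice $\theta=s-1$, $\tau=1-\mu$, followed by duality and interpolation, yields

$$\|F(u)f\|_{\dot H^\theta}\le C(N)\|f\|_{\dot H^\theta}\qquad(|\theta|\le s-1).\tag{14}$$

The choice $\tau=1$ yields

$$\|F(u)\partial u\|_{\dot H^\theta}\le C(\theta,N)\|\partial u\|_{\dot H^\theta}\qquad(\theta>0).\tag{15}$$

These two bounds use only $u(t)\in H^s$ and $\|\partial u(t)\|_{H^{s-1}}\le N$, not the equation.

**Lemma 6 (differences).** $\ \|\partial(u-v)\|_{L^\infty H^{s-2}}\le C(N,T)\|\partial(u-v)(0)\|_{H^{s-2}}$.

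*Proof.* Put $w=u-v$. For $F\in\{g,a,b\}$ let $\bar F=\int_0^1F'(v+zw)\,dz$, so that $F(u)-F(v)=\bar Fw$. Then $w$ solves (9) with

$$h=1+g(u),\qquad B=-\big(a(u)(u+v)_t,\ b(u)\nabla(u+v)\big),$$

$$V=\bar g\Delta v-\bar av_t^2-\bar b|\nabla v|^2=\nabla\cdot(\bar g\nabla v)-(\bar av_t)v_t-(\nabla\bar g+\bar b\nabla v)\cdot\nabla v.$$

By (14), applied to $u$ and to $v+zw$, the functions $\partial h$, $B$ and the three expressions in parentheses in $V$ are bounded in $H^{s-1}$ by $C(N)$. Then (F4) with $\sigma=0$ and $\sigma=s-1$ gives $\|D^{-1}V\|_{H^{s-1}}\le C(N)$.

So $A\le C(N)$, and Proposition 5(i), with $\alpha=0$, applies on intervals whose length depends only on $N$. Iterating over such intervals proves the lemma. ∎

**Lemma 7 (a priori bounds).** There are a constant $C_0=C_0(n,s,\delta_0)\ge1$ and a positive nondecreasing function $\Phi$ such that every smooth solution $u$ has the following properties.

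(i) Suppose that

$$\Lambda(T)\,N\,\Phi(N)\le1.\tag{16}$$

Then $\|\partial u\|_{X^{s-1}}\le C_0\|d\|_{H^{s-1}}$. If $\alpha=0$, then also $\|\partial u\|_{\dot X^\theta}\le C_0\|d\|_{\dot H^\theta}$ for all $\theta\in[\theta_0,s-1]$.

(ii) Whether or not (16) holds, $\|\partial u\|_{L^\infty H^\theta}\le C(\theta,N,T)\|d\|_{H^\theta}$ for all $\theta\ge0$.

*Proof.* The function $u$ solves (9) with $h=1+g(u)$, $B=-(a(u)u_t,\,b(u)\nabla u)$ and $V=0$. By (14), $A\le C(N)N$. So $A\Lambda$ is small under (16), provided $\Phi$ is large enough. Proposition 5(ii), (14) and (15) give

$$\|\partial u\|_{\dot X^\theta}\lesssim\|d\|_{\dot H^\theta}+\Lambda\,C(\theta,N)\Big(N\|\partial u\|_{\dot X^\theta}+\|\partial u\|_{L^\infty\dot H^\theta}\|\partial u\|_{X^{s-1}}\Big).\tag{17}$$

The constant $C(\theta,N)$ is independent of $\theta$ for $|\theta|\le s-1$. If $\theta\ge\theta_0$ and $d\in\dot H^\theta$, all norms in (17) are finite, by (8) and (13).

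First add the cases $\theta=0$ and $\theta=s-1$, in which $\|\partial u\|_{L^\infty\dot H^\theta}\le N$. For $\Phi$ large enough, absorption gives

$$\|\partial u\|_{X^{s-1}}\lesssim\|d\|_{H^{s-1}}\le N.$$

The bracket in (17) is therefore $\lesssim N\|\partial u\|_{\dot X^\theta}$ for every $\theta$. Enlarging $\Phi$ and absorbing again proves (i).

For any $\theta\ge0$, the same absorption works on intervals whose length depends only on $\theta$ and $N$. Iterating over these intervals proves (ii). ∎

## 6. Proofs of the theorems

Lemma 6 applies to arbitrary solutions, so it proves **Theorem 1(b)**.

Steps 1–3 follow the regularization method of Bona and Smith [BS], in the frequency envelope form described in [IT, ABITZ]. Fix $M>0$, put $N=2C_0M$, and fix any $T$ satisfying (16). Consider data with $\|d\|_{H^{s-1}}\le M$.

**Step 1: smooth data.** Take the maximal solution from (F1). Suppose the bound $\|\partial u(t)\|_{H^{s-1}}\le N$ holds on some interval $[0,T']\subset[0,T]\cap[0,T^\sharp)$. Then Lemma 7(i) improves it to $N/2$ there. By continuity, the bound holds on all of $[0,T]\cap[0,T^\sharp)$. Lemma 7(ii) and the identity $u=u_0+\int_0^tu_t$ then bound every Sobolev norm of $(u,u_t)$. Hence $T^\sharp>T$.

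**Step 2: general data.** For $k\ge0$, let $u^k$ be the smooth solution on $[0,T]$ with data $(P_{\le k}u_0,P_{\le k}u_1)$. The sequence $\partial u^k$ is bounded in $CH^{s-1}$, and it is Cauchy in $CH^{s-2}$ by Lemma 6.

Hence $u^k$ converges to some $u$ in $CH^\sigma\cap C^1H^{\sigma-1}$ for every $\sigma<s$. In particular, $u^k\to u$ uniformly and $\partial u^k\to\partial u$ in $CL^2$, so we can pass to the limit in (2). The operator $P_{\le k}$ increases no Sobolev norm, so by Fatou's lemma all bounds of Lemma 7 pass to $u$. Thus $u$ is a solution on $[0,T]$, and it keeps any higher Sobolev regularity of its data.

**Step 3: continuity.** For $k\ge0$, Lemmas 6 and 7(ii) give

$$2^{k(s-1)}\|P_k\partial u\|_{L^\infty L^2}\lesssim2^k\|\partial(u-u^k)\|_{L^\infty H^{s-2}}+2^{-k}\|\partial u^k\|_{L^\infty H^s}\le C(M,T)\,e_k(d),$$

where

$$e_k(d)=2^k\|P_{>k}d\|_{H^{s-2}}+2^{-k}\|P_{\le k}d\|_{H^s}.$$

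By Plancherel's theorem, $\sum_{k\ge0}e_k(d)^2\lesssim\|d\|_{H^{s-1}}^2$. So $E_J(d)=\big(\sum_{k>J}e_k(d)^2\big)^{1/2}$ is a seminorm, is $\lesssim\|d\|_{H^{s-1}}$, and tends to $0$ as $J\to\infty$. We have shown that

$$\|P_{>J}\partial u\|_{L^\infty H^{s-1}}\le C(M,T)E_J(d).$$

Thus $\partial u$ is the uniform limit in $H^{s-1}$ of the continuous functions $P_{\le J}\partial u$. It follows that $u\in CH^s\cap C^1H^{s-1}$.

Now let $v$ be the solution for data with $\|d'\|_{H^{s-1}}\le M$. Use Lemma 6 on $P_{\le J}\partial(u-v)$ and the tail bound on the rest:

$$\|\partial(u-v)\|_{L^\infty H^{s-1}}\le C(M,T)\big(2^J\|d-d'\|_{H^{s-1}}+E_J(d)\big).$$

Choosing $J$ large, and then $d'$ close to $d$, shows that $d\mapsto\partial u$ is continuous from $H^{s-1}$ to $CH^{s-1}$.

**Step 4: proof of Theorem 1(a).** Take $\alpha=0$. For $T\le1$ we have $\Lambda(T)=\frac2\mu T^{\mu/2}$. So we can choose $T_0(M)\le1$ such that (16) holds for all $T\le T_0$.

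Let $\theta\in[\theta_0,s-1]$ and $d\in\dot H^\theta$. By (12) and Step 3, $\partial u-d\in C(\dot H^{-1}\cap H^{s-1})$, so $\partial u\in C\dot H^\theta$. Step 2 gives $\|\partial u\|_{\dot X^\theta}\le C_0\|d\|_{\dot H^\theta}$ for every $T\le T_0$. It remains to compare this norm with the one in (3).

Write $\|f\|_*^2=\int r^{\mu-1}|f|^2$. The weight $r^{\mu-1}$ is admissible, so Lemma 3(i) applies to this norm. Integrating $\nabla\cdot(r^{\mu-3}x)=(n+\mu-3)r^{\mu-3}$ against $|f|^2$ gives Hardy's inequality $\|f/r\|_*\lesssim\|\nabla f\|_*$. For $j\le k$, one integration by parts therefore gives

$$\Big|\int r^{\mu-1}f_jf_k\Big|\le\big(\|\nabla f_j\|_*+\|f_j/r\|_*\big)\|\nabla\Delta^{-1}f_k\|_*\lesssim2^{j-k}\|f_j\|_*\|f_k\|_*.$$

Summing over $j,k$ yields $\|f\|_*^2\lesssim\sum_k\|f_k\|_*^2$ for $f\in L^2$.

Treating $r\le T$ and $r\ge T$ separately, we also have $T^{-\mu}r^{\mu-1}\lesssim\Lambda^{-1}\omega+T^{-1}$. Hence, using Lemma 3(i) for $D^\theta\tilde P_k$,

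$$T^{-\mu}\int_0^T\|D^\theta\partial u\|_*^2\,dt\lesssim\sum_k2^{2k\theta}\iint\big(\Lambda^{-1}\omega+T^{-1}\big)|P_k\partial u|^2\lesssim\|\partial u\|_{\dot X^\theta}^2.$$

This proves (3).

**Step 5: proof of Theorem 1(c),(d).** Now let $T<T_*$ be arbitrary, and put $M=1+\|\partial u\|_{L^\infty H^{s-1}}$. Divide $[0,T]$ into finitely many intervals of length at most $T_0(M)$. By uniqueness, on each interval $u$ is the solution constructed above from its data at the left endpoint.

Applying Step 2 on successive intervals gives (c). Applying Step 3 on successive intervals gives (d) for $\theta=0$. The case $\theta\in[-1,0)$ follows from this and (13), since $\dot H^\theta\cap\dot H^{s-1}\subset H^{s-1}$. ∎

**Proof of Theorem 2.** Use Steps 1 and 2 with $\alpha=\beta$ and $M=\varepsilon\le1$. Condition (16) holds whenever $\Lambda(T)\le c_1/\varepsilon$, where $c_1=(2C_0\Phi(2C_0))^{-1}$. For $T\ge1$,

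$$\Lambda(T)=\frac2\mu+\int_1^Tr^{-\frac{n-1}2}dr\le\begin{cases}2/\mu+\log T,&n=3,\\ 2/\mu+2,&n\ge4.\end{cases}$$

For small $\varepsilon$ we may therefore take $T=\exp(c_1/(2\varepsilon))$ when $n=3$, and any $T$ when $n\ge4$. ∎
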